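\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Thm}[Th]{Theorem}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{MaiTheorem}[Th]{Main Theorem}
\newtheorem*{Def}{Definition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem*{Ex}{Example}
\newtheorem{Lem}[Th]{Lemma}

\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Lr}{\mathcal{L}_{\mathrm{ring}}}

\title{Explicitly defining $p$-henselian valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Jahnke and Koenigsmann proved that one parameter-free ring formula defines the
canonical $p$-henselian valuation on all fields which have characteristic $p$ or
contain a primitive $p$-th root of unity, except when $p=2$ and the residue field is
Euclidean. We give a short proof which writes such a formula down. It treats equal and
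mixed characteristic by the same argument, and it uses neither Beth's theorem nor the
fact that $p$-henselianity is an elementary property. That fact becomes a corollary.
\end{abstract}

\maketitle

\section{Introduction}
A valuation on a field $K$ is an extra piece of structure, yet the field operations
often determine it: the valuation ring may be the solution set $\phi(K)$ of a formula
$\phi(x)$ in the language $\Lr$ of rings. The classical examples are Julia Robinson's
definition of $\mathbb{Z}_p$ in $\mathbb{Q}_p$ and Ax's definition of $k[[t]]$ in
$k((t))$ (see the survey \cite{FJ17}). Both rest on Hensel's lemma, applied to
equations of one fixed degree.

It is therefore natural to ask for only a fragment of Hensel's lemma. For a prime $p$,
a valuation on $K$ is \emph{$p$-henselian} if it has just one extension to the maximal
Galois pro-$p$ extension $K(p)$ of $K$. Among these valuations there is a distinguished
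one, the \emph{canonical $p$-henselian valuation} $v_K^p$. Its definability lies behind
many later results, for instance on dp-minimal fields \cite{Jo15} and on perfectoid
fields \cite{AHJKN26}.

The definability of $v_K^p$ was first asserted by Koenigsmann in \cite{Koe95}. Jahnke
and Koenigsmann repaired the argument in \cite{JK15} and found the sharp statement.
In their terminology, a parameter-free formula \emph{defines $v_K^p$ as such} if it
defines the valuation ring of $v_L^p$ in every field $L\equiv K$.

\begin{MainTheorem}[Jahnke--Koenigsmann]
Let $p$ be a prime. One can choose a parameter-free $\Lr$-formula $\phi_p(x)$ so that
these conditions are equivalent whenever $K$ is a field which has characteristic $p$ or
contains a primitive $p$-th root of unity:
\begin{enumerate}
\item $\phi_p$ defines $v_K^p$ as such.
\item Some parameter-free $\Lr$-formula defines $v_K^p$ as such.
\item $p\neq 2$, or the residue field of $v_K^p$ is not Euclidean.
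\end{enumerate}
\end{MainTheorem}

The proof in \cite{JK15} axiomatizes $v_K^p$ and applies Beth's theorem. When the
residue field is $p$-closed, the axioms branch according to the two characteristics,
the divisibility of the value group and the perfectness of the residue field, and the
mixed characteristic branch needs a long computation. When the residue field is not
$p$-closed, they rely on the theorem that $p$-henselianity is elementary
\cite[Corollary 2.2]{Koe95}. The later work \cite{FJ15} on quantifier complexity takes
the Main Theorem as an input.

The purpose of this note is to give a simpler proof. Let $f$ be $X^p-X$ in
characteristic $p$, and its Kummer analogue from section 2 otherwise. Put
$$T=\{t\in K\mid tf(y)\neq 1\text{ for all }y\in K\},\qquad
B=(T-T)\cup\{x\in K^\times\mid x^{-1}\notin T-T\}.$$
We first show that $T-T$ lies between the maximal ideal and the valuation ring of
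$v_K^p$. We then deduce that, under condition (3),
$$\Oo_{v_K^p}=\{\,b_1b_2(b_3-b_4)\mid b_1,\dots,b_4\in B\,\}.$$
We are not aware of an earlier explicit formula covering all cases. Beyond standard
field and valuation theory, the proof uses only the textbook facts recalled in
section 2.

Several ingredients have a history. The polynomial $f$ comes from the unified
Kummer--Artin--Schreier theory of \cite{Wa87} and \cite{SOS89}. Trapping a definable
set between the maximal ideal and the valuation ring is the method of
Anscombe--Koenigsmann \cite{AK14} and Fehm \cite{Fe15}, who use differences of
reciprocals of values of a polynomial. We use reciprocals of non-values instead.
Detecting $p$-henselianity through a V-topology is Koenigsmann's idea from
\cite{Koe95} (see also \cite{DHK17}). Our Lemma \ref{descent} takes the place of the
lemmas in section 4 of \cite{JK15}, and like them it improves an element by removing
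an approximate $p$-th power. The short argument for (2)$\Rightarrow$(3) is the one from
\cite{JK15}.

Section 2 fixes notation and introduces $f$. Section 3 states the theorem with its
formula and derives a corollary. Section 4 contains the proof.

\section{$p$-henselian valuations and their test polynomial}
Fix a prime $p$. A valuation $v$ on a field $K$ has valuation ring $\Oo_v$, maximal
ideal $\mm_v$, residue field $Kv$ and value group $vK$. A bar denotes passage to the
residue field. Differences and products of sets are taken elementwise, so that
$AA'=\{aa'\mid a\in A,\ a'\in A'\}$.

\begin{Def}
The field $K$ is \emph{$p$-closed} if $K=K(p)$, that is, if it has no Galois extension
of degree $p$. It is \emph{$p$-henselian} if some non-trivial valuation on it is
$p$-henselian.
\end{Def}

\begin{Prop}[{\cite[Theorem 4.2.2]{EP05}}]\label{degp}
A valuation on $K$ is $p$-henselian if and only if it has only one extension to each
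Galois extension of $K$ of degree $p$.
\end{Prop}

If some $p$-henselian valuation on $K$ has $p$-closed residue field, then $v_K^p$ is
by definition the coarsest such valuation. If none has, $v_K^p$ is the finest
$p$-henselian valuation on $K$ (for existence, see \cite[section 3]{Koe95}). As
coarsenings of $p$-henselian valuations are $p$-henselian, the definition gives:
\begin{enumerate}[(C1)]
\item No proper coarsening of $v_K^p$ has $p$-closed residue field.
\item If $Kv_K^p$ is not $p$-closed, no proper refinement of $v_K^p$ is $p$-henselian.
\end{enumerate}

A field $F$ is \emph{Euclidean} if its squares are the non-negative elements of an
ordering. This is equivalent to $[F(2):F]=2$ (cf.\ \cite[Theorem 4.3.5]{EP05}).

A \emph{V-topology} on a field is a non-discrete Hausdorff ring topology in which each
neighbourhood $U$ of $0$ admits a neighbourhood $V$ of $0$ such that $xy\in V$ implies
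$x\in U$ or $y\in U$. The next result is due to Kowalsky--D\"urbaum and Fleischer; we
have combined it with Ostrowski's theorem on archimedean absolute values.

\begin{Thm}[{see \cite[Theorem 3.1]{PZ78}, \cite[Appendix B]{EP05}}]\label{Vtop}
Every V-topology on a field is induced by a non-trivial valuation or by a dense
embedding into $\mathbb{R}$ or $\mathbb{C}$.
\end{Thm}

The fields in the Main Theorem are exactly those containing a root $\zeta$ of
$1+X+\dots+X^{p-1}$. From now on $K$ is such a field and $\zeta\in K$ is such a root.
Let $r_0=0$ and $r_{i+1}=\zeta r_i+1$. Then $r_i=1+\zeta+\dots+\zeta^{i-1}$ and
$r_p=0$. Put
$$f(X)=\prod_{i=0}^{p-1}(X-r_i),\qquad \mu=(\zeta-1)^p,\qquad N=K\setminus f(K).$$
In characteristic $p$ we have $\zeta=1$, $\mu=0$ and $f=X^p-X$. Otherwise $\zeta$ is a
primitive $p$-th root of unity, and $1+(\zeta-1)r_i=\zeta^i$ gives
$$1+\mu f(X)=(1+(\zeta-1)X)^p,$$
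so that $a\in N$ if and only if $1+\mu a$ is not a $p$-th power. In both cases,
$a\in N$ implies $a\neq0$ and $1+\mu a\neq 0$. When $1+\mu b\neq0$, write
$$a\ominus b=\frac{a-b}{1+\mu b},\qquad\text{so that}\qquad
1+\mu(a\ominus b)=\frac{1+\mu a}{1+\mu b}.$$
We record four elementary facts.
\begin{enumerate}[(F1)]
\item For $a\in N$, a root of $f-a$ generates a Galois extension of degree $p$.
Moreover, $K$ is $p$-closed if and only if $N=\emptyset$. This is Artin--Schreier and
Kummer theory.
\item If $1+\mu a$ and $1+\mu b$ are non-zero and exactly one of $a,b$ lies in $N$,
then $a\ominus b\in N$. This holds because $\{x^p-x\mid x\in K\}$ (in characteristic
$p$) and $(K^\times)^p$ (otherwise) are groups.
\item We have $f(\zeta X+1)=f(X)$, by the recursion for the $r_i$. Also
$f'(0)=\pm r_1\cdots r_{p-1}$ is a unit of $\mathbb{Z}[\zeta]$, because
$r_i(1+\zeta^i+\dots+\zeta^{i(j-1)})=1$ when $ij\equiv1 \pmod p$.
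\item Let $v$ be a valuation on $K$. Then $f\in\Oo_v[X]$, and $\bar f$ is the
polynomial attached to $Kv$ and $\bar\zeta$. As $f$ is monic, $v(f(x))=pv(x)$ for
$v(x)<0$. So if $a\in\Oo_v$ and $\bar a\notin\bar f(Kv)$, then $a\in N$, and both $a$
and $1+\mu a$ are units of $\Oo_v$.
\end{enumerate}

\section{The main theorem and its formula}
The sets from the introduction are
$$T=\{0\}\cup\{a^{-1}\mid a\in N\},\qquad
B=(T-T)\cup\{x\in K^\times\mid x^{-1}\notin T-T\}.$$
The coefficients of $f$ are integer polynomials in $\zeta$. Hence $T$ and $B$ are
defined by $\Lr$-formulas which depend only on $p$ and have $\zeta$ as their only
parameter. We remove this parameter by quantifying over it.

\begin{Def}
Let $\phi_p(x)$ be the parameter-free $\Lr$-formula
$$\exists\zeta\,\exists b_1,\dots,b_4\ \Big(\sum_{i=0}^{p-1}\zeta^i=0\ \wedge\
\bigwedge_{j=1}^4 b_j\in B\ \wedge\ x=b_1b_2(b_3-b_4)\Big).$$
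\end{Def}

\begin{MaiTheorem}\label{main}
Let $K$ have characteristic $p$ or contain a primitive $p$-th root of unity. Then
$\phi_p(K)\subseteq\Oo_{v_K^p}$, and these conditions are equivalent:
\begin{enumerate}
\item $\phi_p$ defines $v_K^p$ as such.
\item Some parameter-free $\Lr$-formula defines $v_K^p$ as such.
\item $p\neq2$, or $Kv_K^p$ is not Euclidean.
\end{enumerate}
\end{MaiTheorem}

\begin{Ex}
Let $p=2$, so $f=X^2-X$, and $\mu=4$. In $\mathbb{C}((s))$, let $A$ be the set of
series of odd positive order. Then $T=\{0\}\cup A\cup(-4+A)$, and $T-T$ consists of the
power series with constant term $0$ or $\pm4$. Thus $B$ consists of the power series
with constant term different from $\pm\frac14$, and $B-B=\mathbb{C}[[s]]$. In the
Euclidean field $\mathbb{R}$ we find $T=(-4,0]$ and $B=(-4,4)$, so
$\phi_2(\mathbb{R})$ is a bounded interval and not a ring.
\end{Ex}

The elementarity of $p$-henselianity \cite[Corollary 2.2]{Koe95}, which we shall not
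use, follows in an explicit form.

\begin{Cor}
Let $K$ be as in Theorem \ref{main}. Assume that $K$ is not $p$-closed and, if $p=2$,
not Euclidean. Then $K$ is $p$-henselian if and only if
$K\models\exists x\,\neg\phi_p(x)$.
\end{Cor}
\begin{proof}
If $K$ is $p$-henselian, then $v_K^p$ is non-trivial, so
$\phi_p(K)\subseteq\Oo_{v_K^p}\neq K$. If not, $v_K^p$ is trivial, (3) holds, and
$\phi_p(K)=K$.
\end{proof}

\section{Proof of the main theorem}
We begin with the fact that $f$ tests $p$-henselianity. Criteria of this kind go back
to \cite[section 1]{Koe95}, and the case of characteristic $p$ is the theorem of
\cite{CP15}. We include a proof valid in every characteristic.

\begin{Lem}\label{crit}
Let $v$ be a valuation on $K$.
\begin{enumerate}[(a)]
\item $v$ is $p$-henselian $\Longleftrightarrow$ $\mm_v\subseteq f(K)$
$\Longleftrightarrow$ $T\subseteq\Oo_v$.
\item If $v$ is $p$-henselian and $a\in\Oo_v$ satisfies $\bar a\in\bar f(Kv)$ and
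$1+\bar\mu\bar a\neq0$, then $a\in f(K)$.
\item If $v=v_K^p$ and $Kv$ is not $p$-closed, then $Kv$ is not $p$-henselian.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) The second equivalence is the definition of $T$. Suppose that $v$ is $p$-henselian
and $a\in\mm_v\cap N$. Let $\alpha$ be a root of $f-a$, and let $w$ be the unique
extension of $v$ to $K(\alpha)$. The roots of $f-a$ are conjugate and have product
$\pm a$, so they all lie in $\mm_w$. This is absurd, as $\zeta\alpha+1$ is one of them.

Suppose that $v$ is not $p$-henselian. By Proposition \ref{degp} there is a Galois
extension $L/K$ of degree $p$, with group $\langle\sigma\rangle$, on which $v$ has $p$
distinct extensions $w\circ\sigma^{-i}$. Weak approximation gives
$\theta\in1+\mm_w$ with $\sigma^{-i}\theta\in\mm_w$ for $0<i<p$. The trace of $\theta$
lies in $1+\mm_v$. Dividing by it, we may assume that it is $1$. Then
$$\alpha=\sum_{i=0}^{p-1}r_i\,\sigma^{-i}\theta\in\mm_w\qquad\text{and}\qquad
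\sigma\alpha=\sum_{i=0}^{p-1}r_{i+1}\,\sigma^{-i}\theta=\zeta\alpha+1\notin\mm_w .$$
So $\alpha\notin K$, while $a=f(\alpha)$ lies in $K\cap\mm_w=\mm_v$ by (F3). Thus
$f-a$ is the minimal polynomial of $\alpha$, and $a\in\mm_v\cap N$.

(b) Choose $x\in\Oo_v$ with $\bar f(\bar x)=\bar a$. Then
$a\ominus f(x)\in\mm_v\subseteq f(K)$, so $a\notin N$ by (F2).

(c) Suppose that $u$ is a non-trivial $p$-henselian valuation on $Kv$. Composing it
with $v$ gives a proper refinement of $v$ with maximal ideal
$\{a\in\Oo_v\mid\bar a\in\mm_u\}$. This ideal lies in $f(K)$, by (a) for $u$ and (b)
for $v$. So the refinement is $p$-henselian, contrary to (C2).
\end{proof}

The next lemma says that $N$ has elements which are not far outside the canonical
valuation ring. The idea is to start with an element of $N$ supplied by a coarsening,
and to raise its value by a fixed amount again and again.

\begin{Lem}\label{descent}
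Let $v=v_K^p$, and let $\gamma\in vK$ be positive, with $v(\mu)=0$ or
$v(\mu)>(p+1)\gamma$. Then the set
$$N^*=\{a\in N\mid v(1+\mu a)\leq0\}$$
has an element of value at least $-(p+1)\gamma$.
\end{Lem}
\begin{proof}
Assume that it has none. Choose $e$ with $v(e)=\gamma$, and let $w$ be the proper
coarsening of $v$ with $\Oo_w=\Oo_v[e^{-1}]$. By (C1), (F1) and (F4), some $a\in N$
has $a,1+\mu a\in\Oo_w^\times$. By (F2), $0\ominus a$ also lies in $N\cap\Oo_w$, and
$1+\mu(0\ominus a)=(1+\mu a)^{-1}$. One of $a$ and $0\ominus a$ therefore lies in
$N^*$, so $N^*\cap\Oo_w\neq\emptyset$.

We claim that the group $G=(K^\times)^p(1+e\Oo_v)$ contains $\Oo_w^\times$. From the
product defining $f$ we see that
\begin{equation}\label{approx}
f(x)\in x^p(1+e\Oo_v)\qquad\text{whenever }v(x)\leq-\gamma.
\end{equation}
Let $-(p+1)\gamma\leq v(y)\leq-p\gamma$. The hypothesis on $\gamma$ gives
$v(\mu y)\neq0$, hence $v(1+\mu y)\leq0$. As $y\notin N^*$, we get $y=f(x)$ for some
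$x$. Here $v(x)\leq-\gamma$ by (F4), so $y\in G$. Multiplying by $e^p$, we see that $G$
contains all elements with value in $[-\gamma,0]$. These generate $\Oo_w^\times$, which
proves the claim.

Now take any $a\in N^*\cap\Oo_w$. By assumption $v(a)<-(p+1)\gamma$, so
$a\in\Oo_w^\times$. Write $a\in x^p(1+e\Oo_v)$. Then $v(x)<-\gamma$, and
\eqref{approx} yields
$$v(a-f(x))\geq v(a)+\gamma.$$
From $v(1+\mu a)\leq0$ we get $v(\mu a)\geq v(1+\mu a)$. Hence $\mu(a-f(x))$ has larger
value than $1+\mu a$, and so
$$v(1+\mu f(x))=v(1+\mu a)\leq0.$$
Thus $a'=a\ominus f(x)$ satisfies $v(a')\geq v(a)+\gamma$ and $v(1+\mu a')=0$. By (F2),
$a'$ again lies in $N^*\cap\Oo_w$. Since $v(a)\geq-n\gamma$ for some integer $n$,
finitely many such steps lead to an element of $N^*$ of value at least $-(p+1)\gamma$.
This contradicts the assumption.
\end{proof}

\begin{Cor}\label{sandwich}
For $v=v_K^p$ we have $\mm_v\subseteq T-T\subseteq\Oo_v$.
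\end{Cor}
\begin{proof}
The second inclusion follows from Lemma \ref{crit}(a). Let $0\neq z\in\mm_v$.

Suppose that $vK$ has a least positive element $v(\pi)$. It is not divisible by $p$,
so by (F4) all elements of value $v(\pi)$ lie in $T$. One of $z$ and $z+\pi$ has this
value. As $0,\pi\in T$, we get $z\in T-T$.

Otherwise we can choose $\gamma$ as in Lemma \ref{descent} with
$2(p+1)\gamma<v(z)$. Let $a\in N^*$ be given by that lemma, and put $t=a^{-1}\in T$.
Then
$$v(t)+v(t+\mu)=v(1+\mu a)-2v(a)\leq2(p+1)\gamma<v(z).$$
Both summands on the left are non-negative, so each is less than $v(z)$. In particular
$t+z$ and $t+\mu+z$ are non-zero, and
$$\frac1t\ominus\frac1{t+z}=\frac{z}{t\,(t+\mu+z)}\in\mm_v\subseteq f(K).$$
Since $1/t\in N$, (F2) forces $1/(t+z)\in N$. Hence $z=(t+z)-t\in T-T$.
\end{proof}

It remains to reach the units. For this we apply the following lemma to the residue
field. It is here that Euclidean fields appear.

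\begin{Lem}\label{bounded}
Let $T\subseteq C\subseteq K$, and assume that $x\in C$ or $x^{-1}\in C$ for every
$x\in K^\times$. Suppose that some $c\in K^\times$ satisfies $cC(C-C)\subseteq C$ and
$c^{-1}\notin C$. Then $K$ is $p$-henselian, or $K$ is $p$-closed, or $p=2$ and $K$ is
Euclidean.
\end{Lem}
\begin{proof}
As $0,1\in C$, the sets $cC$, $c(C-C)$ and $cCC$ lie in $C$. Hence
$c^2CCC\subseteq C$, and $c^{-3}\notin CCC$. We check that the sets $aC$, for
$a\in K^\times$, form a basis of neighbourhoods of $0$ for a V-topology.
\begin{itemize}
\item We have $aC\neq\{0\}$, and $x\notin cxC$ for $x\neq0$.
\item Given $a$ and $a'$, we may assume $a/a'\in C$. Then $caC\subseteq aC\cap a'C$.
\item We have $caC-caC\subseteq aC$ and $(aC)(cC)\subseteq aC$, and multiplication by
a non-zero element permutes the sets $aC$.
\item If $xy\in a^2c^3C$, then $x\in aC$ or $y\in aC$. Otherwise $a/x,a/y\in C$, and
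$c^{-3}=\frac ax\cdot\frac ay\cdot\frac{xy}{a^2c^3}\in CCC$.
\end{itemize}
Moreover $c^3C\subseteq f(K)$, since $x\in c^3C\cap N$ would give
$c^{-3}=(c^{-3}x)x^{-1}\in CT\subseteq CCC$. So $f(K)$ is a neighbourhood of $0$. We now
apply Theorem \ref{Vtop}.

Suppose that the topology comes from a valuation $u$, and choose $0\neq d\in\mm_u$
with $d\Oo_u\subseteq f(K)$. If $a\in N\cap\mm_u$, then $x=a/f'(0)$ satisfies
$f(x)\in a+a^2\Oo_u$ by (F3), so $a\ominus f(x)\in N\cap a^2\Oo_u$ by (F2). Iterating,
we see that no power of $a$ lies in $d\Oo_u$. Thus $f(K)$ contains the non-zero prime
ideal $\sqrt{d\Oo_u}$. This is the maximal ideal of a non-trivial coarsening of $u$,
which is $p$-henselian by Lemma \ref{crit}(a).

Suppose that $K$ is dense in $\hat K=\mathbb{R}$ or $\mathbb{C}$. Then all elements of
$K$ near $1$ lie in $1+\mu f(K)$ and so are $p$-th powers. If $a\in K^\times$ has a
$p$-th root in $\hat K$, we approximate that root by $b\in K$. Then $ab^{-p}$ is near
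$1$, so $a\in(K^\times)^p$. For $\hat K=\mathbb{C}$ this shows that $K$ is $p$-closed.
For $\hat K=\mathbb{R}$ we have $p=2$, because $\zeta\in K$, and $K$ is Euclidean.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $v=v_K^p$, $k=Kv$ and $E=BB(B-B)$. If $x^{-1}\notin T-T$, then
$x^{-1}\notin\mm_v$ by Corollary \ref{sandwich}, so $x\in\Oo_v$. By construction, $B$
contains $x$ or $x^{-1}$ for each $x\in K^\times$, and in particular $1\in B$. Hence
\begin{equation}\label{chain}
T\cup\mm_v\subseteq B\subseteq B-B\subseteq E\subseteq\Oo_v .
\end{equation}
The set $\phi_p(K)$ is the union of the sets $E$ over all choices of $\zeta$, so
$T\subseteq\phi_p(K)\subseteq\Oo_v$. We claim that (3) implies $E=\Oo_v$.

Suppose first that $k$ is $p$-closed. If $t\in T$ and both $t$ and $t+\mu$ were units,
Lemma \ref{crit}(b) would give $t^{-1}\in f(K)$. So the residues of $T$ lie in
$\{0,-\bar\mu\}$, and those of $T-T$ lie in $\{0,\pm\bar\mu\}$. Therefore $B$ contains
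every $x\in\Oo_v$ with $\bar\mu\bar x\neq\pm1$. This omits at most two residue classes,
and $k$ is infinite. Hence $B-B=\Oo_v$.

Suppose next that $k$ is not $p$-closed, and that $E\neq\Oo_v$. By \eqref{chain}, some
unit $c$ has $c^{-1}\notin E$. Let $y\in B(B-B)$. If $cy\notin B$, then
$(cy)^{-1}\in B$ and $c^{-1}=(cy)^{-1}y\in E$, which is false. So
$$cB(B-B)\subseteq B.$$
Also $\bar c^{-1}\notin\bar B$, for otherwise $c^{-1}\in B-\mm_v\subseteq B-B\subseteq E$.
By (F4), $\bar B$ contains the set $T$ of the field $k$. Thus Lemma \ref{bounded}
applies to $k$, $\bar B$ and $\bar c$. By Lemma \ref{crit}(c), $k$ is not
$p$-henselian. So $p=2$ and $k$ is Euclidean, and (3) fails. This proves the claim.

\smallskip
(3)$\Rightarrow$(1). By the claim, $\phi_p(K)=\Oo_v$. Let $L\equiv K$. If $L$ satisfies
(3), the claim applies to $L$ as well. If not, $Lv_L^p$ is not $p$-closed. The set
$\phi_p(L)$ is a valuation ring, because $\phi_p(K)$ is one. It contains the set $T$ of
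$L$, so it is $p$-henselian by Lemma \ref{crit}(a), and it is contained in
$\Oo_{v_L^p}$. By (C2) it equals $\Oo_{v_L^p}$.

\smallskip
(1)$\Rightarrow$(2) is trivial.

\smallskip
(2)$\Rightarrow$(3). Suppose that $p=2$, that $k$ is Euclidean, and that $\phi$ defines
$v$ as such. Let $L\equiv K$ be $\aleph_0$-saturated. Then $\phi$ interprets the field
$F=Lv_L^2$ in $L$, so $F$ is Euclidean and $\aleph_0$-saturated. The convex hull of
$\mathbb{Z}$ in $F$ is therefore a proper valuation ring. For $a$ in its maximal ideal,
$1+4a$ is positive and hence a square, so $a\in f(F)$. By Lemma \ref{crit}(a), $F$ is
$2$-henselian. As $F$ is not $2$-closed, this contradicts Lemma \ref{crit}(c).
\end{proof}

\end{document}
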